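# Extremes and sample autocovariances of generalized Ornstein–Uhlenbeck processes under sharp conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fasen (2010) proved that the extremes of a positive stationary generalized Ornstein–Uhlenbeck process $V$, and of the increments of $\int\sqrt{V_-}\,dL$, converge to Poisson cluster processes. She assumed a Pareto tail of index $\alpha$, Kesten–Goldie moment conditions and mixing. We show that for $V$ such convergence holds if and only if the stationary law is regularly varying. Under a Pareto tail it holds for the increments if and only if $E|L_1|^{2\alpha}<\infty$. We also prove limit theorems for sample autocovariances and other homogeneous statistics. They cover every tail index and the whole domain of attraction of the normal law, and need no mixing, symmetry or small-value condition.

## 1. Setting and previous results

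Let $(\xi,\eta,L)$ be a Lévy process indexed by $\mathbb R$ and vanishing at $0$, with arbitrary dependence between its components. Assume that $\eta$ is a nonzero subordinator, that $\xi_t\to\infty$ a.s., and that
$$V_t=\int_{(-\infty,t]}e^{-(\xi_t-\xi_{s-})}\,d\eta_s$$
is finite. By [LM, Theorem 2.1], this covers all the stationary generalized Ornstein–Uhlenbeck (genOU) processes of [F] except those constant in time. After rescaling time, the sampling interval is $1$. Put
$$H_k=\sup_{k-1\le t\le k}V_t,\qquad I_k=\int_{(k-1,k]}\sqrt{V_{t-}}\,dL_t,\qquad M(t)=\sup_{0\le s\le t}V_s .$$

Fasen [F] assumes mixing together with the following conditions.

- **(A)** $P(V_0>x)\sim C_0x^{-\alpha}$.
- **(B)** $Ee^{-\alpha\xi_1}=1$, and both $e^{-\xi_1}$ and $V_1-e^{-\xi_1}V_0$ have a moment of some order $d>\alpha$.
- **(C)** For results on $(I_k)$, two stochastic integrals against $L$ have moments of order $2\max(1,d)$.

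Her Theorem 4.1 gives Poisson cluster limits for $(H_k)$ and $(I_k)$. Her Proposition 4.6 and Theorems 4.8 and 4.10 treat $\sum I_k$ and the sample autocovariances of $V$ and $I$. Each of these three results omits two boundary values of $\alpha$. Between those values she needs either $d>4$ or a vanishing-small-values condition, which she verifies under symmetry.

The strongest related results I know of are the following.

- Regularly varying stationary laws also arise without (B) [Gr, K, DK]. Extremes of the classical Ornstein–Uhlenbeck process, which (B) excludes, are treated in [FKL]. Soulier [S] gives a general theory for continuous-time processes whose paths are regularly varying.
- Under Kesten–Goldie conditions, spectral methods give stable limits, including the boundary indices, for sums of the iterates of discrete recursions [GL, Mi].
- Matsui, Mikosch and Wintenberger [MMW], building on [BJMW], avoid the small-values condition for jointly regularly varying sequences of index in $(0,2)\setminus\{1\}$. They verify their mixing and anti-clustering hypotheses by coupling for iterated Lipschitz maps.
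- At the Gaussian boundary, Matsui and Mikosch [MM] treat sums of regularly varying solutions of affine recursions. Jakubowski and Szewczak [JS] treat sums of critical GARCH(1,1) returns, assuming regular variation of a truncated logarithmic moment of the multiplier.

For the models considered here, these works give sufficient conditions. To my knowledge the following are new: the two characterizations in Theorem 1; the limit theory for path suprema and returns from a condition on the law of $V_0$ and a moment of $L$ alone; and the boundary and infinite-variance Gaussian cases for their autocovariances.

## 2. Results

We use three conditions. For statements that do not involve $(I_k)$, take $L=0$, so that the requirements on $L$ disappear.

- **(R$_\alpha$)** $P(V_0>x)$ is regularly varying with index $-\alpha<0$. Choose $a_n$ with $nP(V_0>a_n)\to1$.
- **(L$_\alpha$)** Either $E|L_1|^{2\gamma}<\infty$ for some $\gamma>\alpha$, or (A) holds and $E|L_1|^{2\alpha}<\infty$.
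- **(G$_D$)** The function $\ell_D(x)=E\min(V_0,x)^D$ is slowly varying, and $E|L_1|^{2D}<\infty$. In this case set $\alpha=D$ and choose $a_n$ with $n\ell_D(a_n)\sim a_n^D$.

The first requirement in (G$_D$) is the classical condition for $V_0^{D/2}$ to lie in the domain of attraction of the normal law.

For a nonnegative adapted càdlàg process $U$, define
$$O_k(U)=\Big(\sqrt{U_k},\ \sup_{k-1\le t\le k}\sqrt{U_t},\ \int_{(k-1,k]}\sqrt{U_{t-}}\,dL_t\Big).$$
Write $O_k=O_k(V)=(\sqrt{V_k},\sqrt{H_k},I_k)$.

Section 3 shows that $\kappa:=-\log Ee^{-\alpha\xi_1}\ge0$ under (R$_\alpha$) or (G$_D$). On pairs $(s,\omega)$ with $s\ge0$, define
$$\mathbf Q=(\delta_0+\kappa\,ds)\otimes P,\qquad \hat V_t=e^{-(\xi_t-\xi_s)}1\{t\ge s\}.$$
A hat denotes a quantity computed from $\hat V$ in place of $V$, and $\mathbf Q[\cdot]$ denotes integration. The atom at $0$ describes a large value already present, and $\kappa\,ds$ describes large values created later. For $t\ge0$,
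$$\mathbf Q[\hat V_t^\alpha]=e^{-\kappa t}+\kappa\int_0^te^{-\kappa(t-s)}ds=1.\tag{1}$$
Let $\mu(dv)=\alpha v^{-\alpha-1}dv$ on $(0,\infty)$.

A *Poisson cluster process of index $r$ and rate $\theta$* is a point process $\sum_{i,j}\delta_{(t_i,P_iQ_{ij})}$. Here $(t_i,P_i)$ are Poisson points with intensity $\theta\,dt\,rx^{-r-1}dx$. The clusters $\sum_j\delta_{Q_{ij}}$ are i.i.d., independent of these points, and satisfy $\max_j|Q_{ij}|=1$. As in [F], we use the vague topology on the compactified state space with the origin removed.

**Theorem 1.** Let $\alpha>0$.

**(a)** The following are equivalent.

1. (R$_\alpha$) holds.
2. For some $c_n>0$, $\sum_{k\ge1}\delta_{(k/n,H_k/c_n)}$ converges in law to a Poisson cluster process of index $\alpha$ and positive rate.
3. For some $c_n>0$, $P(M(n)\le c_nx)\to\exp(-x^{-\alpha})$ for all $x>0$.

In statement 2 one can take $c_n=a_n$. The rate is then
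$$\theta=\vartheta(1)+\kappa\int_0^1\vartheta(t)\,dt,\qquad \vartheta(t)=E\Big(\sup_{0\le r\le t}e^{-\alpha\xi_r}-\sup_{r\ge t}e^{-\alpha\xi_r}\Big)^+ .$$

**(b)** Under (R$_\alpha$) and (L$_\alpha$), $\sum_{k\ge1}\delta_{(k/n,O_k/\sqrt{a_n})}$ converges to a Poisson cluster process of index $2\alpha$. Its Laplace functional is $\exp(-\int_0^\infty\chi(f(t,\cdot))\,dt)$, where
$$\chi(f)=\int\mathbf Q\Big[\big(1-e^{-f(\sqrt v\hat O_1)}\big)\,e^{-\sum_{k\ge2}f(\sqrt v\hat O_k)}\Big]\mu(dv).$$

**(c)** If (R$_\alpha$) holds and $E|L_1|^{2\alpha}=\infty$, then $\max_{k\le n}|I_k|/\sqrt{a_n}\to\infty$ in probability.

Thus, under (A), the points $(k/n,I_k/\sqrt{a_n})$ have a Poisson cluster limit **if and only if** $E|L_1|^{2\alpha}<\infty$. Fasen's hypotheses imply this moment condition, by (c) and her tail estimate [F, Theorem 3.3(c)]. Her setting has $\kappa=0$.

For sums, let $F:(\mathbb R^3)^m\to\mathbb R^d$ be positively homogeneous of degree $D\ge1$ and Lipschitz on the unit ball. Put
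$$X_k=F(O_k,\dots,O_{k+m-1}),\qquad b_n=a_n^{D/2},\qquad T_j=\sum_{k\ge j}\hat X_k,\qquad \overline x=\frac{x}{\max(1,|x|)}.$$

**Theorem 2.**

**(a)** Assume (R$_\alpha$) and (L$_\alpha$), with $\beta:=2\alpha/D<2$. Then $b_n^{-1}\sum_{k\le n}X_k-nE\,\overline{X_1/b_n}$ converges to a $\beta$-stable law with log-characteristic function
$$\psi(u)=\int\mathbf Q\Big[e^{iv^{D/2}u\cdot T_1}-e^{iv^{D/2}u\cdot T_2}-iu\cdot\overline{v^{D/2}\hat X_1}\Big]\mu(dv).$$
Up to a shift of the limit, the centering can be replaced by $0$ if $\beta<1$, and by $nEX_1/b_n$ if $\beta>1$.

**(b)** Under (G$_D$), $b_n^{-1}\sum_{k\le n}(X_k-EX_1)\Rightarrow N(0,\Sigma)$, where
$$\Sigma=\begin{cases}\mathbf Q[T_1T_1^\top-T_2T_2^\top],&EV_0^D=\infty,\\[2pt] (EV_0^D)^{-1}\lim_{\ell\to\infty}\sum_{|k|\le\ell}\operatorname{Cov}(X_0,X_k),&EV_0^D<\infty.\end{cases}$$

Degenerate limits are allowed. If $EV_0^D=\infty$, every nonnegative coordinate of $F$ whose value in $\hat X_1$ is not $\mathbf Q$-a.e. zero has a nondegenerate limit. No converse to Theorem 2 is claimed.

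The statistics of [F] are the following special cases.

| $X_k$ | $D$ | values of $\alpha$ omitted in [F] |
|---|---|---|
| $I_k$ | $1$ | $1/2,\ 1$ |
| $(I_kI_{k+l})_{0\le l<m}$ | $2$ | $1,\ 2$ |
| $(V_kV_{k+l})_{0\le l<m}$ | $4$ | $2,\ 4$ |

Assume only (A) and, in the first two rows, $E|L_1|^{2\alpha}<\infty$. Theorem 2 then covers **every** $\alpha>0$. The normalization is of order $n^{D/(2\alpha)}$ for $\alpha<D$, equals $\sqrt{C_0n\log n}$ for $\alpha=D$, and is of order $\sqrt n$ for $\alpha>D$. For example, when $\alpha=4$, (1) gives
$$\frac{\sum_{k\le n}(V_k^2-EV_0^2)}{\sqrt{C_0n\log n}}\Rightarrow N\Big(0,\frac{1+Ee^{-2\xi_1}}{1-Ee^{-2\xi_1}}\Big).$$

Condition (G$_D$) can often be checked without any tail asymptotics.

**Proposition 3.** Let $D\ge1$. If $Ee^{-D\xi_1}\le1$ and $E(V_1-e^{-\xi_1}V_0)^D<\infty$, then $\ell_D$ is slowly varying. For the COGARCH(1,1) model of [F, Example 2.4] with $\lambda>0$, condition (G$_D$) is equivalent to $Ee^{-D\xi_1}\le1$.

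So the critical COGARCH model needs no logarithmic moment, no non-lattice condition, and no regularity hypothesis of the kind used in [JS].

## 3. Basic estimates

In Sections 3–6 we fix $D\ge1$, put $q=2D$, and work in one of two cases.

- *Case R:* (R$_\alpha$) and (L$_\alpha$) hold, and $\alpha<D$. For Theorem 1, any such $D$ will do.
- *Case G:* (G$_D$) holds.

Write $a=a_n$, which we may take to be at least $1$. Constants $C$ do not depend on $n$. Let $(\mathcal F_t)$ be the usual filtration generated by the increments of $(\xi,\eta,L)$ up to time $t$. Let $\Pi$ be the Lévy measure of $L$, and write $L=L'+L''$, where $L''$ is the sum of the jumps of modulus greater than $1$.

The process restarted from zero is
$$V_t^0=V_t-e^{-\xi_t}V_0\quad(t\ge0),\qquad V^0_t=0\quad(t<0).$$
It depends only on the increments after time $0$, and $0\le V^0\le V$. Define
$$\langle x\rangle=\min(|x|,1),\qquad \|Y\|_n=\big(nE\langle Y/\sqrt a\rangle^q\big)^{1/q},\qquad \|Y\|_*=\limsup_n\|Y\|_n .$$
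All three are subadditive.

We use Karamata's theorem and Potter's bounds [BGT, §§1.5–1.6]. The function $g(x)=E\langle V_0/x\rangle^D$ is regularly varying with index $-\alpha$, and $ng(a)$ has a finite positive limit. There is $\gamma\ge\alpha$ with $E|L_1|^{2\gamma}<\infty$ such that
$$g(x/y)\le Cy^\gamma g(x),\qquad g(xy)\le Cy^{-\alpha/2}g(x)\qquad(x,y\ge1).\tag{2}$$
Indeed, $\gamma=\alpha$ works in Case G and under (A). Otherwise Potter's bounds allow any $\gamma>\alpha$.

Since $V_1\ge e^{-\xi_1}V_0$, we have $g(x)\ge Eg(xe^{\xi_1})$. Fatou's lemma gives $Ee^{-\alpha\xi_1}\le1$, that is, $\kappa\ge0$. Hence $e^{-\alpha\xi_t}$ is a supermartingale, and $P(\sup_{t\ge0}e^{-\xi_t}>x)\le x^{-\alpha}$.

Fix $p\in(\alpha/2,\min(\alpha,D/2))$ in Case R, and put $p=D/2$ in Case G. Since $p<\alpha$ and $\xi\ne0$, Jensen's inequality gives $\rho:=Ee^{-p\xi_1}<1$. We obtain
$$E\sup_{t\ge j}e^{-p\xi_t}\le C\rho^j,\qquad nE\langle yV_0/a\rangle^{2p}\le Cy^{\alpha/2}\quad(0<y\le1).\tag{3}$$
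The second bound is (2) in Case G. In Case R it follows from Karamata's theorem and Potter's bounds, because $2p>\alpha$.

**Lemma 4.** Let $r\ge1$, let $G$ be predictable and locally bounded, and let $[G]$ be its norm in $L^{\max(r,2)}[0,1]$. Then
$$E\Big\langle\int_0^1G\,dL\Big\rangle^r\le CE\langle[G]\rangle^r+C\int_0^1\!\int_{|z|>1}E\langle zG_t\rangle^r\,\Pi(dz)\,dt .$$

*Proof.* We use the standard moment bounds for the integral $J$ of a predictable function $h$ against a compensated Poisson measure with intensity $\nu$. For $r\ge2$, Kunita's inequality [Ap, Theorem 4.4.23] states that
$$E|J|^r\le CE\Big(\int h^2d\nu\Big)^{r/2}+CE\int|h|^rd\nu.$$
For $1\le r\le2$, the Burkholder–Davis–Gundy and Lenglart inequalities show that either term alone is an upper bound.

Together with the corresponding bounds for the drift and Brownian parts, these give $E|\int_0^1 G\,dL'|^r\le CE[G]^r$. Apply this to $G$ stopped when $\int_0^t|G_s|^{\max(r,2)}ds$ reaches $1$. The stopped integrand has norm $\langle[G]\rangle$, and stopping occurs with probability at most $E\langle[G]\rangle^r$. This bounds the contribution of $L'$.

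For $L''$ we have $\langle\int_0^1 G\,dL''\rangle\le\sum_{t\le1}\langle G_t\Delta L_t''\rangle$. The right side is a Poisson integral with finite intensity. After compensation, the bounds above and Jensen's inequality control its $r$th moment by the last term in the lemma. ∎

Take $r=D$, and use $2p\le D$ and $|\sqrt x-\sqrt y|\le|x-y|^{1/2}$. For nonnegative adapted càdlàg processes $U,U'$, this gives
$$E\langle O_k(U)-O_k(U')\rangle^D\le CE\sup_{k-1\le t\le k}|U_t-U'_t|^p.\tag{4}$$
The same bound holds conditionally on $\mathcal F_t$ for $t\le k-1$.

Let $O_k^N$ be $O_k$ computed from the step process $V^N_t=V_{\lfloor Nt\rfloor/N}$.

**Lemma 5.** For adapted càdlàg $U$ with $0\le U\le V$, and for $x,K\ge1$,
$$E\langle O_k(U)/\sqrt x\rangle^q\le Cg(x),\qquad nP(|O_k(U)|>K\sqrt a)\le CK^{-\alpha}.\tag{5}$$
Moreover, $\|O_k-O_k^N\|_*\to0$ as $N\to\infty$.

*Proof.* Take $k=1$. Put $H^N=\max_{0\le i\le N}V_{i/N}$. For $0<c<1$, put $\pi=P(\inf_{0\le t\le1/N}e^{-\xi_t}>c)$. The strong Markov property at the first passage above $x$ gives
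$$\pi P(H_1>x)\le P(H^N>cx).\tag{6}$$
With $N=1$ and $c$ small, this yields $E\langle H_1/x\rangle^D\le Cg(x)$. Lemma 4 with $r=q$ and (2) now give the first bound in (5). Markov's inequality and (2) give the second.

For the approximation, let $h(v)=\min(v/a,K)^D$. Then $nEh(H_1)\le C_K$ and
$$\langle(\sqrt v-\sqrt w)/\sqrt a\rangle^q\le|h(v)-h(w)|+1\{\max(v,w)>Ka\}.\tag{7}$$
By (6), $Eh(H^N)\ge\pi c^DEh(H_1)$. Since $H^N\le H_1$,
$$\|\sqrt{H_1}-\sqrt{H^N}\|_*^q\le C_K(1-\pi c^D)+CK^{-\alpha/2}.$$
Let $N\to\infty$, so that $\pi\to1$. Then let $c\uparrow1$ and $K\to\infty$. This handles the supremum.

For the integral, stationarity and $V_t\ge e^{-\xi_t}V_0$ give
$$E|h(V_t)-h(V_0)|=2E(h(V_0)-h(V_t))^+\le2Eh(V_0)\,E(1-e^{-D\xi_t})^+ .$$
Put $G_t=(\sqrt{V_{t-}}-\sqrt{V^N_{t-}})/\sqrt a$. The last display and (7) show that
$$\lim_{N\to\infty}\limsup_n\sup_{0<t\le1}nE\langle G_t\rangle^q=0.$$
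Now apply Lemma 4 with $r=q$, using the bounds
$$nE\langle[G]\rangle^q\le nP(H_1>Ka)+K^D\int_0^1nE\langle G_t\rangle^qdt,$$
$$nE\langle zG_t\rangle^q\le\min\big(|z|^q\,nE\langle G_t\rangle^q,\ C|z|^{2\gamma}\big)\qquad(|z|>1).$$
Dominated convergence in $z$, followed by $K\to\infty$, finishes the proof. ∎

## 4. A fixed time window

For a function $\Phi$ on a Euclidean space, define
$$\Phi^\circ(x)=\int\Phi(\sqrt v\,x)\,\mu(dv)\ \text{ in Case R},\qquad \Phi^\circ(x)=\lim_{v\downarrow0}v^{-D}\Phi(\sqrt v\,x)\ \text{ in Case G}.$$
In both cases $\Phi^\circ$ is homogeneous of degree $2\alpha$.

**Lemma 6.** Suppose $EV_0^D=\infty$, which is automatic in Case R. Let $\Phi$ be bounded and continuous with $\Phi(0)=0$, and suppose that near the origin
$$|\Phi(x)-\Phi(y)|\le C|x-y|(|x|+|y|)^{q-1}.$$
In Case G, assume also that $\Phi^\circ$ exists. Then, for $O=(O_1,\dots,O_\ell)$,
$$nE\Phi(O/\sqrt a)\to\mathbf Q[\Phi^\circ(\hat O)],\qquad\text{and}\qquad\mathbf Q[|\hat O|^{2\alpha}]<\infty.$$

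*Proof.* It suffices to treat functions that satisfy, for all $x,y$,
$$|\Phi(x)-\Phi(y)|\le C\langle x-y\rangle(\langle x\rangle+\langle y\rangle)^{q-1}.\tag{8}$$
Indeed, this class contains the bounded Lipschitz functions that vanish near $0$. Convergence for these implies convergence for all bounded continuous functions that vanish near $0$. A cutoff then gives the general case.

*Step 1: one variable.* For fixed $x$,
$$nE\Phi(\sqrt{V_0/a}\,x)\to\Phi^\circ(x).\tag{9}$$
In Case R this follows from regular variation, with Karamata's theorem controlling small values.

In Case G, the inequality $(1-2^{-D})y^DP(V_0>y)\le\ell_D(y)-\ell_D(y/2)$ shows that $nP(V_0>\varepsilon a)\to0$ for every $\varepsilon>0$. So the measures $\langle v\rangle^D\,nP(V_0/a\in dv)$ converge weakly to $\delta_0$, and (9) follows.

*Step 2: a grid.* Fix $0\le t_0<\dots<t_J$ and put
$$\zeta_i=\big(1,(L_{t_j}-L_{t_i})_{j>i}\big),\qquad \Gamma=\big(\sqrt{V_{t_i}}\,\zeta_i\big)_{0\le i\le J}.$$
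We claim that $nE\Phi(\Gamma/\sqrt a)\to\mathbf Q[\Phi^\circ(\hat\Gamma)]$.

If the event $B$ is determined by the increments after $t_i$, then (2) gives
$$\|\sqrt{V_{t_i}}\,\zeta_i1_B\|_n^q\le CE[|\zeta_i|^{2\gamma};B].\tag{10}$$
In particular, $\sup_n\|\Gamma\|_n<\infty$.

Let $\Gamma^{[i]}$ be $\Gamma$ with the blocks of index less than $i$ replaced by zero. Then $\Phi(\Gamma/\sqrt a)$ is the sum over $i$ of
$$\Delta_i=\Phi(\Gamma^{[i]}/\sqrt a)-\Phi(\Gamma^{[i+1]}/\sqrt a).$$
Fix $i$ and write
$$\Gamma^{[i]}=\sqrt{V_{t_i}}(x+y)+z,\qquad\Gamma^{[i+1]}=\sqrt{V_{t_i}}\,y+z.$$
Here $x$ has the single nonzero block $\zeta_i$, and $y$ has the blocks $e^{-(\xi_{t_j}-\xi_{t_i})/2}\zeta_j$ for $j>i$. By subadditivity of the square root, $|z|\le Z$ for a finite variable $Z$ determined by the increments after $t_i$. Thus $(x,y,Z)$ is independent of $V_{t_i}$.

Deleting $z$ changes $\Delta_i$ by a combination of four values of $\Phi$. Pair these in the two possible ways and apply (8). The change is then at most
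$$C\big\langle\min(\sqrt{V_{t_i}}|x|,Z)/\sqrt a\big\rangle\,\langle\Gamma/\sqrt a\rangle^{q-1}.$$
Since $EV_0^D=\infty$, we have $n/a^D\to0$, so $\|K\|_*=0$ for every constant $K$. By (10),
$$\|\min(\sqrt{V_{t_i}}|x|,Z)\|_*\le CE[|\zeta_i|^{2\gamma};Z>K]^{1/q}.$$
The right side tends to $0$ as $K\to\infty$. By Hölder's inequality, deleting $z$ therefore changes $nE\Delta_i$ by $o(1)$.

After this deletion, (9) shows that $nE[\Delta_i\mid x,y]\to\Phi^\circ(x+y)-\Phi^\circ(y)$. These conditional expectations are uniformly integrable: by (8), (10) and Hölder's inequality, their absolute values have integral at most $CE[|\zeta_i|^{2\gamma};B]^{1/q}$ over any $B\in\sigma(x,y)$. Hence
$$nE\Delta_i\to E[\Phi^\circ(x+y)-\Phi^\circ(y)].$$

On the other hand,
$$\Phi^\circ(\hat\Gamma^{[i]})-\Phi^\circ(\hat\Gamma^{[i+1]})=\hat V_{t_i}^\alpha\,[\Phi^\circ(x+y)-\Phi^\circ(y)].$$
Both sides vanish when $s>t_i$. By independence and (1), the $\mathbf Q$-integral of this expression equals the limit just found. Summing over $i$ proves the claim.

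*Step 3: removing the grid.* On a common grid, $O^N$ and $O^N-O^{N'}$ are Lipschitz functions of $\Gamma$, homogeneous of degree one. So Step 2 applies to them. Taking $\Phi=\langle\cdot\rangle^q$ gives, for a constant $c>0$,
$$c\,\mathbf Q[|\hat O^N|^{2\alpha}]=\|O^N\|_*^q,\qquad c\,\mathbf Q[|\hat O^N-\hat O^{N'}|^{2\alpha}]=\|O^N-O^{N'}\|_*^q.$$
For each $s$, $\hat O^{N'}\to\hat O$ in probability. This follows from right-continuity and dominated convergence for stochastic integrals. Fatou's lemma and Lemma 5 give
$$\mathbf Q[|\hat O|^{2\alpha}]<\infty,\qquad \mathbf Q[|\hat O^N-\hat O|^{2\alpha}]\to0.$$

By (8) and Hölder's inequality,
$$n\big|E\Phi(O/\sqrt a)-E\Phi(O^N/\sqrt a)\big|\le C\|O-O^N\|_n(\|O\|_n+\|O^N\|_n)^{q-1}.$$
The same argument, under $\mu\otimes\mathbf Q$ in Case R and under $\mathbf Q$ in Case G, shows that $\mathbf Q[\Phi^\circ(\hat O^N)]\to\mathbf Q[\Phi^\circ(\hat O)]$. Let $n\to\infty$ and then $N\to\infty$. ∎

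## 5. From a fixed window to the whole sample

The next lemma replaces the mixing and small-value conditions. Identifying a limit through successive differences is an idea from [J, BJMW]. Coupling is used for related purposes in [MMW].

**Lemma 7.** Let $(Z_k)_{k\in\mathbb Z}$ be i.i.d., and let $\mathcal F_k=\sigma(Z_j:j\le k)$. For each $n$, let $W_k=w_n(Z_k,Z_{k-1},\dots)$, and for $j\ge1$ let $W_j^0$ be a function of $Z_1,\dots,Z_j$. Suppose all these variables take values in the closed complex unit disc. Put $P_k=W_1\cdots W_k$ and $\varphi_k=EP_k$. Assume:

1. $|EW_0-1|+E|W_0-1|^2+\sup_jE|W_j^0-1|^2\le C/n$.
2. $\big\|E[\,|W_j-W_j^0|\mid\mathcal F_0]\big\|_{L^2}\le\varepsilon_j/\sqrt n$, where $\sum_j\varepsilon_j<\infty$.
3. $\lambda_\ell=\lim_n n(\varphi_{\ell+1}-\varphi_\ell)$ exists for every $\ell$.

Then $\lambda=\lim_\ell\lambda_\ell$ exists, and $\varphi_{k_n}\to e^{t\lambda}$ whenever $k_n/n\to t\in(0,\infty)$. Also, $E[YP_k]-\varphi_kEY\to0$ uniformly in $k$ and in $\mathcal F_0$-measurable $Y$ with $|Y|\le1$.

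*Proof.* Let $P_k^0=W_1^0\cdots W_k^0$. It is independent of $\mathcal F_0$, and assumption 2 gives $E|P_k-P_k^0|\le Cn^{-1/2}$. This proves the last assertion.

Put $\delta_\ell=\sum_{j>\ell}\varepsilon_j$. For $k\ge\ell$, let $R=W^0_{\ell+1}\cdots W_k^0$. By stationarity and the Cauchy–Schwarz inequality,
$$\varphi_{k+1}-\varphi_k=E[(W_0-1)P_k]=E[(W_0-1)P_\ell R]+O(\delta_\ell/n).$$

Let $R'$ be $P^0_{k-\ell}$ evaluated at $Z_{\ell+1},\dots,Z_k$. It is independent of $\mathcal F_\ell$. Each of $R$, $R'$ and $P_k$ is within $C_\ell n^{-1/2}$ of $W_{\ell+1}\cdots W_k$ in $L^1$. Hence the bounded variable
$$A=E[R\mid\mathcal F_\ell]-\varphi_k$$
satisfies $\|A\|_{L^2}\le C_\ell n^{-1/4}$.

The pair $(A,P_\ell^0)$ depends only on $Z_1,\dots,Z_\ell$, so it is independent of $W_0$. Therefore
$$|E[(W_0-1)P_\ell A]|\le|EW_0-1|\,E|A|+\|W_0-1\|_{L^2}\|A\|_{L^2}\|P_\ell-P_\ell^0\|_{L^2}\le C_\ell n^{-5/4}.$$
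Since $E[(W_0-1)P_\ell]=\varphi_{\ell+1}-\varphi_\ell$, we obtain, uniformly in $k\ge\ell$,
$$|\varphi_{k+1}-\varphi_k-\varphi_k(\varphi_{\ell+1}-\varphi_\ell)|\le C\delta_\ell/n+C_\ell n^{-5/4}.$$

For fixed $k$ we have $\varphi_k\to1$, so $|\lambda_k-\lambda_\ell|\le C\delta_\ell$. Thus $\lambda$ exists. The same inequality now gives
$$|\varphi_{k+1}-(1+\lambda/n)\varphi_k|\le(C\delta_\ell+o(1))/n$$
uniformly in $k\ge\ell$. Iterate from $k=\ell$ to $k_n$, let $n\to\infty$, and then let $\ell\to\infty$. ∎

We apply the lemma with $Z_k$ equal to the increment path of $(\xi,\eta,L)$ on $[k-1,k]$.

**Lemma 8.** Suppose that $|w|\le1$, $w(0)=1$ and
$$|w(x)-w(y)|\le C|x-y|(|x|+|y|)^{D-1}.$$
Let $W_j=w((O_{j-m+1},\dots,O_j)/\sqrt a)$, and define $W_j^0$ in the same way from $V^0$. Then assumption 2 of Lemma 7 holds, as do both second-moment bounds in assumption 1.

*Proof.* We have $|w(x)-1|\le C\langle x\rangle^D$. So (5) gives the second-moment bounds, and these cover $j<m$ in assumption 2.

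For $j\ge m$, let $x$ and $y$ be the arguments of $w$ in $W_j$ and $W_j^0$. By (4) and (3),
$$E[\langle x-y\rangle^D\mid\mathcal F_0]\le C\min\big(1,\rho^j(V_0/a)^p\big).$$
By (3) again, the right side has $L^2$ norm at most $Cn^{-1/2}\rho^{j\alpha/(4p)}$. For $K\ge1$,
$$|w(x)-w(y)|\le CK^D\langle x-y\rangle(\langle x\rangle+\langle y\rangle)^{D-1}+2\cdot1\{\max(|x|,|y|)>K\}.$$
Apply Hölder's inequality conditionally and then unconditionally, and use (5). This gives
$$\big\|E[\,|W_j-W_j^0|\mid\mathcal F_0]\big\|_{L^2}\le Cn^{-1/2}\big(K^D\rho^{j\alpha/(4pD)}+K^{-\alpha/2}\big).$$
With $K=e^{cj}$ and $c>0$ small, both terms decay geometrically in $j$. ∎

## 6. Proofs of the limit theorems

### Theorem 1(b)

Let $f\ge0$ be bounded and Lipschitz on $\mathbb R^3$, and zero near the origin. Take $w=e^{-f}$ and $m=1$. By (5), $|EW_0-1|\le C/n$. Lemmas 6 and 8 supply the other assumptions of Lemma 7. Dominated convergence identifies $\lambda=-\chi(f)$.

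The last assertion of Lemma 7 makes disjoint time intervals asymptotically independent. So the Laplace functionals converge to the stated limit when $f(t,x)$ is a step function in $t$. By (5), the mean measures are uniformly bounded on compact sets and no mass escapes to infinity. This gives tightness, and uniform approximation extends the convergence to all continuous test functions with compact support.

We obtain the cluster form as in [DH]. The spatial part of the limit on $[0,1]$ is an infinitely divisible point process. By the canonical representation [Ka, Theorem 6.1],
$$\chi(f)=\int(1-e^{-c(f)})\,\Lambda(dc)$$
for a unique measure $\Lambda$ on nonzero point measures $c$. Since $\chi(f(r\,\cdot))=r^{2\alpha}\chi(f)$, the measure $\Lambda$ is homogeneous. It gives finite mass to the configurations with a point of modulus greater than $1$. Polar decomposition by the largest modulus yields the cluster form. The same applies to each coordinate separately. ∎

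### Theorem 1(a): 1 ⇒ 2 ⇒ 3

Apply part (b) with $L=0$ and square the second coordinate. The probability of having no point above $1$ identifies the rate as
$$\theta=\mathbf Q\Big[\big(\hat H_1^\alpha-\sup_{k\ge2}\hat H_k^\alpha\big)^+\Big].$$
Integrating over $s$ gives the stated formula.

If $\vartheta(1)=0$, then $\sup_{t\ge k}e^{-\xi_t}$ would a.s. not depend on $k$. This contradicts $\xi_t\to\infty$, so $\theta>0$. The same argument gives a positive rate for the sampled sequence $(V_k)$.

Statement 3 follows from statement 2 by taking void probabilities and rescaling $c_n$. ∎

### Theorem 2

Fix $u$. Put $Y_k=X_k/b_n$, $e_n=E\overline{Y_1}$ and
$$W_k=\exp\big(iu\cdot(Y_{k-m+1}-e_n)\big).$$
By (5), $|e_n|^2\le C/n$. Lemma 8 applies to $w=e^{iu\cdot F}$. Its conclusions persist when both $W_j$ and $W_j^0$ are multiplied by $e^{-iu\cdot e_n}$.

Regard
$$\Phi_\ell=\exp\Big(iu\cdot\sum_{k=1}^\ell Y_k\Big)-1-iu\cdot\sum_{k=1}^\ell\overline{Y_k}$$
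as a function of $(O_1,\dots,O_{\ell+m-1})/\sqrt a$. It satisfies the conditions on $\Phi$ in Lemma 6, and $E|\Phi_\ell|\le C_\ell/n$. Taylor expansion gives
$$n(\varphi_\ell-1)=nE\Phi_\ell+\tfrac12n\ell^2(u\cdot e_n)^2+o(1).\tag{11}$$
In particular, $|EW_0-1|\le C/n$. It remains to compute $\lambda_\ell$ and its limit.

*Finite variance.* Suppose $EV_0^D<\infty$. Then $E|X_1|^2<\infty$ by (5), and $b_n^2\sim nEV_0^D$. By dominated convergence, (11) tends to
$$-\operatorname{Var}\Big(u\cdot\sum_{k=1}^\ell X_k\Big)\Big/(2EV_0^D).$$
Taking differences and applying Lemma 7 gives the stated covariance.

*Infinite variance.* Suppose $EV_0^D=\infty$. Then $\sqrt n/b_n\to0$, and for every $K$,
$$\sqrt n\,|e_n|\le K\sqrt n/b_n+CP(|X_1|>K)^{1/2}.$$
Thus $n|e_n|^2\to0$. By stationarity, we may compute $\varphi_\ell$ from the indices $2,\dots,\ell+1$. Lemma 6 and (11) then show that $\lambda_\ell$ exists. It equals $\psi(u)$ in Case R and $-u^\top\Sigma u/2$ in Case G, with $T_1$ and $T_2$ truncated at index $\ell+1$.

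To remove the truncation, put $y_j=v^{D/2}\hat X_j$. For each $s$, (3) and (4) show that $\sum_j|\hat X_j|<\infty$ a.s. We have $y_1=0$ unless $s\le m$. For $s\le m<j$, the same bounds give
$$E[\langle y_j\rangle\mid\mathcal F_m]\le C\min\big(1,\rho^j(v\hat V_m)^p\big).\tag{12}$$

In Case R, $\langle y_j\rangle\in L^2(\mu\otimes\mathbf Q)$ for each $j$, by Lemma 6. By (1) and $2p>\alpha$, the right side of (12) has $L^2(\mu\otimes\mathbf Q)$ norm at most $C\rho^{j\alpha/(2p)}$. Hence $\langle y_1\rangle\sum_{j\ge1}\langle y_j\rangle$ is integrable. A constant multiple of it dominates the integrand of $\psi(u)$ and all its truncations, locally uniformly in $u$. So $\lambda=\psi(u)$ and $\psi$ is continuous. Lévy's continuity theorem gives convergence in law.

A change of variable in $v$ shows that, for each $c>0$,
$$\psi(cu)=c^\beta\psi(u)+iu\cdot d_c$$
for some vector $d_c$. Thus the limit is $\beta$-stable. Integrating over $v$ first gives
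$$\operatorname{Re}\psi(u)=-c_\beta\,\mathbf Q\big[|u\cdot T_1|^\beta-|u\cdot T_2|^\beta\big],\qquad c_\beta>0.$$

In Case G, divide (12) by $v^p=v^{D/2}$ and let $v\downarrow0$. With (1) and the Cauchy–Schwarz inequality, this gives $\mathbf Q[|\hat X_1||\hat X_j|]\le C\rho^j$. Hence $\lambda=-u^\top\Sigma u/2$.

In both cases, the nondegeneracy assertion follows from $T_1=\hat X_1+T_2$.

*Centering.* By (5), the tail of $|X_1|$ is at most $Cg(x^{2/D})$, which is regularly varying with index $-2\alpha/D$. In Case R, Lemma 6 and Karamata's theorem therefore show that $ne_n$ converges if $\beta<1$, and that $n(EY_1-e_n)$ converges if $\beta>1$.

In Case G, $nP(|Y_1|>y)\to0$ for each $y>0$. This follows from Lemma 6 if $EV_0^D=\infty$, and from $E|X_1|^2<\infty$ otherwise. Potter's bounds give $nP(|Y_1|>y)\le Cy^{-3/2}$ for $y\ge1$. Hence
$$n|EY_1-e_n|\le\int_1^\infty nP(|Y_1|>y)\,dy\to0.\qquad∎$$

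## 7. Proofs of necessity

### Theorem 1(a): 3 ⇒ 1

No tail assumption is available here. Let $S=\sup_{t\ge0}e^{-\xi_t}\in[1,\infty)$ and $M^0(t)=\sup_{0\le s\le t}V^0_s$. Then
$$0\le M(t)-M^0(t)\le V_0S.\tag{13}$$

*Step 1: the scale.* By ergodicity, $M(n)$ increases a.s. to a constant in $(0,\infty]$. The limit in statement 3 is nondegenerate, so $c_n\to\infty$.

Split $[0,kn]$ into $k$ equal blocks. By (13), the block maxima differ by tight errors from independent copies of $M^0(n)$. Thus
$$P(M(kn)\le c_nx)\to\exp(-kx^{-\alpha}).$$
Adding a time interval of bounded length does not change this limit.

Let $c(t)$ be the $e^{-1}$-quantile of $M(t)$. It follows that $c(t)\sim c_{\lfloor t\rfloor}$ and that $c(kt)/c(t)\to k^{1/\alpha}$ for every integer $k\ge1$. Since $c$ is monotone, it is regularly varying with index $1/\alpha$. Let $b$ be an asymptotic inverse of $c$. It is regularly varying with index $\alpha$, and for all $\varepsilon,y>0$,
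$$P\big(M(\varepsilon b(u))>uy\big)\to1-\exp(-\varepsilon y^{-\alpha})\qquad(u\to\infty).$$
By a diagonal argument, choose $\varepsilon=\varepsilon(u)\to0$ so slowly that $T=\varepsilon b(u)\to\infty$ and
$$P(M(T)>uy)\sim\varepsilon y^{-\alpha}\tag{14}$$
for all rational $y>0$. By monotonicity, (14) holds for all $y>0$.

*Step 2: the overshoot converges.* Let
$$\tau=\inf\{t\ge0:V_t>u\},\qquad \mathcal E=\{\tau\le T\},\qquad J=V_\tau/u\ge1.$$
By (14), $P(\mathcal E)\sim\varepsilon$. Given $\mathcal E$, the ratio $M(T)/u$ converges to the Pareto law of index $\alpha$. In particular, $J$ is conditionally tight.

By stationarity, $P(t<\tau\le t+K)$ is nonincreasing in $t\ge0$. Therefore
$$P(T-K<\tau\le T)\le P(\mathcal E)/\lfloor T/K\rfloor.$$
So $T-\tau\to\infty$ in conditional probability.

The strong Markov property gives
$$V_{\tau+t}/u=Je^{-\xi'_t}+V'_t/u,\tag{15}$$
where $(\xi',V')$ is a copy of $(\xi,V^0)$ independent of $\mathcal F_\tau$. By (14), $\sup_{t\le T}V_t'/u\to0$ in probability. Hence $M(T)/u-JS'\to0$ in conditional probability, where $S'=\sup_{t\ge0}e^{-\xi_t'}$. By independence,
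$$E[J^{-z}\mid\mathcal E]\to\frac{\alpha}{(\alpha+z)ES^{-z}}\qquad(z>0).$$
Tightness and uniqueness of Laplace transforms show that, given $\mathcal E$, $J$ converges in law to some $J_\infty$. Taking $J_\infty$ independent of $\xi$, the product $J_\infty S$ has the Pareto law.

*Step 3: occupation times.* Let $f$ be continuous with compact support in $(1,B)$, where $B<\infty$. Put $Y=\int_0^Tf(V_t/u)\,dt$. This variable vanishes off $\mathcal E$. By (15), given $\mathcal E$ it converges in law to $\int_0^\infty f(J_\infty e^{-\xi_t})\,dt$.

We check conditional uniform integrability. Choose $K$ with
$$P\Big(\sup_{t\ge K}e^{-\xi_t}>1/(2B)\Big)\le1/4.$$
For large $u$ we also have $P(M^0(T)>u/2)\le1/4$. Start at any stopping time at which $V\le Bu$. With conditional probability at least $1/2$, the process is at most $u$ at all times between $K$ and $T$ units later.

Apply this at successive visits of $V/u$ to the support of $f$, separated by at least $K$. It follows that, given $\mathcal E$, $|Y|$ is stochastically bounded by $K\sup|f|$ times a geometric variable with parameter $1/2$.

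We may therefore take expectations. By stationarity,
$$b(u)Ef(V_0/u)=EY/\varepsilon\to\nu(f):=E\int_0^\infty f(J_\infty e^{-\xi_t})\,dt .$$
The Radon measure $\nu$ on $(1,\infty)$ is nonzero, because $J_\infty S>1$ a.s. and $\xi$ is right-continuous. Regular variation of $b$ gives $\nu(f(\cdot/y))=y^{-\alpha}\nu(f)$ for $y\ge1$. So $\nu$ is a positive multiple of $\mu$ on $(1,\infty)$.

Consequently $P(u<V_0\le2u)\sim c'/b(u)$ for some $c'>0$. Sum over dyadic intervals, using Potter's bounds, to obtain
$$P(V_0>u)\sim \frac{c'}{(1-2^{-\alpha})\,b(u)}.$$
This proves (R$_\alpha$). ∎

### Theorem 1(c)

The process $L'$ has all moments. By (5), its contribution to $\max_{k\le n}|I_k|/\sqrt{a_n}$ is tight. It therefore suffices to treat $L''$.

If $L''$ has exactly one jump in $(k-1,k]$, at time $t$, set
$$G_k=e^{-(\xi_{t-}-\xi_{k-1})}(\Delta L_t'')^2.$$
Otherwise set $G_k=0$. Then
$$\Big(\int_{(k-1,k]}\sqrt{V_{t-}}\,dL_t''\Big)^2\ge V_{k-1}G_k.$$
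The $G_k$ are i.i.d., and $G_k$ is independent of $\mathcal F_{k-1}$. The size of the jump is independent of the jump times of $L''$ and of $\xi$ before the jump. Since $\int_{|z|>1}|z|^{2\alpha}\Pi(dz)=\infty$, we get $EG_1^\alpha=\infty$.

Fix $x>0$ and put $h(v)=P(vG_1>x)$. Since $(1-h)e^h\le1$, the process
$$1\Big\{\max_{j\le k}V_{j-1}G_j\le xa_n\Big\}\exp\Big(\sum_{j=1}^k h(V_{j-1}/a_n)\Big)$$
is a supermartingale in $k$. Thus, for every $K$,
$$P\Big(\max_{j\le n}V_{j-1}G_j\le xa_n\Big)\le e^{-K}+P\Big(\sum_{j=1}^n h(V_{j-1}/a_n)\le K\Big).$$

By Section 6 with $L=0$, the points $V_j/a_n$, $j\le n$, converge to a process containing a Poisson process of intensity $\theta'\mu$ with $\theta'>0$. We have $0\le h\le1$ and
$$\int h\,d\mu=x^{-\alpha}EG_1^\alpha=\infty.$$
So the sum of $h$ over the limit points is a.s. infinite.

The function $h$ is lower semicontinuous, so it is an increasing limit of continuous functions with compact support in $(0,\infty)$. Hence the last probability tends to $0$ as $n\to\infty$. Let $K\to\infty$. ∎

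## 8. Proof of Proposition 3

Put $A=e^{-\xi_1}$ and $B=V_1^0$, so that $V_1=AV_0+B$. The usual series representation of $V_0$ shows that $EV_0^r<\infty$ whenever $0<r\le D$ and $EA^r<1$. This settles the case $EA^D<1$.

Suppose $EA^D=1$. Then $EA^r<1$ and $EV_0^r<\infty$ for $0<r<D$. The function
$$c(x)=E\big[\min(AV_0+B,x)^D-\min(AV_0,x)^D\big]$$
is nondecreasing. By Hölder's inequality and independence,
$$c(\infty)\le C\big(EB^D+E[BA^{D-1}]\,EV_0^{D-1}\big)<\infty.$$

Stationarity gives $\ell_D(x)=c(x)+E[A^D\ell_D(x/A)]$. Iterate this identity. The remainder $E\min(e^{-\xi_k}V_0,x)^D$ tends to $0$, so
$$\ell_D(e^t)=\int c(e^{t-y})\,\mathcal U(dy),\qquad \mathcal U(dy)=\sum_{k\ge0}E[e^{-D\xi_k};-\xi_k\in dy].$$
Since $EA^D=1$, the measure $\mathcal U$ is the expected occupation measure of a random walk. Therefore
$$\sup_y\mathcal U([y,y+1])\le\mathcal U([-1,1])\le e^{D/2}\sum_{k\ge0}(EA^{D/2})^k<\infty.$$
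By Fubini's theorem, $\ell_D(e^{t+1})-\ell_D(e^t)\le c(\infty)\,\mathcal U([-1,1])$. A positive nondecreasing function with this bound is slowly varying, whether it is bounded or not.

In the COGARCH model, $\eta$ is a drift and the jumps of $\xi$ are $-\log(1+\lambda'(\Delta L)^2)$ for a constant $\lambda'>0$. Thus $Ee^{-D\xi_1}\le1$ implies $E|L_1|^{2D}<\infty$. It also implies $EB^D<\infty$, by Jensen's inequality. So (G$_D$) holds. The converse is the inequality $\kappa\ge0$ proved in Section 3. ∎
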